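\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Revealing the Degree of Choice Bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial-narrow bracketer puts weight $\alpha$ on each choice in isolation and weight $1-\alpha$ on their combined outcome. Ellis and Freeman test this model at a given $\alpha$. We characterize what choices reveal when $\alpha$ is unknown. The sets of weights that can be consistent with a dataset are exactly the finite unions of open intervals with algebraic endpoints. Every such set arises with two goods, two parts, linear budgets, and risk-averse expected utility. With $T$ two-part decisions, the worst case has $2^{\Theta(T)}$ intervals, the shortest possible interval has length $2^{-\Theta(T^2)}$, and we compute the whole set in time $2^{O(T)}$ after polynomial preprocessing. Testing the model is NP-complete with two parts and $\Sigma_2^p$-complete with arbitrarily many.
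\end{abstract}

\maketitle

A person who makes several choices at once may pay some attention to how they combine without paying full attention. The model of \emph{partial-narrow bracketing} describes this with one number \citep{BHT,RW}. The person puts weight $\alpha$ on the utility of each choice by itself and weight $1-\alpha$ on the utility of their sum. Narrow bracketing is the case $\alpha=1$, and broad bracketing is the case $\alpha=0$.

\citet{EF} develop non-parametric tests of these models. Their Theorem 1 characterizes the two extremes by versions of the Strong Axiom of Revealed Preference (SARP). Their Theorem 2 gives an algorithm for any one value of $\alpha$. An analyst, however, rarely knows $\alpha$. They want to know whether some weight explains a subject's choices and, if so, which weights do. One might hope that these weights form an interval whose ends can be located quickly, at least for standard budgets and standard preferences.

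We show that this hope fails, and we determine what is true instead. The weights in $(0,1)$ that explain a dataset form a finite union of open intervals with algebraic endpoints, and there is no other restriction. Any such set can be produced by portfolio choices between two assets, with at most two linear budgets in each decision. At weights inside the set, a risk-averse expected utility function explains the choices. At weights outside it, no increasing utility function does, even if we allow indifference and ask only that each choice be optimal given the others.

We then give an algorithm that finds the entire set. When the number of parts in a decision is bounded, its running time is singly exponential in the number of decisions. That order is optimal, because the set can have exponentially many components. Even deciding whether the set is empty is NP-complete. When the number of parts is unbounded, the test is coNP-complete at a known weight and $\Sigma_2^p$-complete at an unknown one. Concavity removes the difficulty caused by many parts, but it leaves the difficulty caused by the unknown weight.

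These results matter for how one reads the output of a test. A subject who passes at two weights may fail between them. A subject who fails at every point of a grid may pass elsewhere. Assuming symmetry, concavity, or expected utility prevents neither possibility.

\section{Testing partial-narrow bracketing}\label{sec:theory}

We use the setting of \citet{EF}. A \emph{dataset} $\D$ records $T$ decisions of one decision-maker (DM). Decision $t$ has $K_t$ parts, and in part $k$ the DM picks $x^{t,k}$ from a compact set $B^{t,k}\subseteq\R^n_+$. A \emph{plan} for decision $t$ is a list $z=(z^1,\dots,z^{K_t})$ with $z^k\in B^{t,k}$. Its \emph{final bundle} is $z^0=\sum_{k\ge1}z^k$. We write $x^t$ for the chosen plan and $x^{t,0}$ for its final bundle. Given $u:\R^n_+\to\R$ and $\alpha\in[0,1]$, the value of a plan is
\[
U_\alpha(z;u)=\alpha\sum_{k=1}^{K_t}u(z^k)+(1-\alpha)u(z^0).
\]
We say that $u$ \emph{$\alpha$-rationalizes} $\D$ if, for each $t$, the plan $x^t$ is the unique maximizer of $U_\alpha(\cdot\,;u)$. A function is \emph{increasing} if $u(y)>u(y')$ whenever $y\ge y'$ and $y\neq y'$. The \emph{identified set} for partial-narrow bracketing (PNB) is
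\[
A(\D)=\{\alpha\in(0,1):\text{some increasing $u$ $\alpha$-rationalizes }\D\}.
\]
Throughout, $r=(1-\alpha)/\alpha$ denotes the relative weight on the final bundle. A \emph{linear budget} is a set $\{y\in\R^n_+:p\cdot y\le I\}$ with $p\gg0$ and $I>0$.

Ellis and Freeman also study a personal equilibrium version of the model (PNB-PE). There, $x^t$ need only beat the plans that differ from it in a single part. This is PNB applied to a different dataset, in which each part $(t,k)$ becomes a two-part decision with feasible sets $B^{t,k}$ and $\{x^{t,0}-x^{t,k}\}$.

\subsection{Characterization}

We begin with an exact test at a given weight. A \emph{comparison} is a pair $(t,z)$ in which $z\ne x^t$ is a plan for decision $t$. The dataset satisfies \emph{$\alpha$-SARP} if there is no finite, non-empty list of comparisons $(t_j,z_j)$ and weights $\theta_j>0$ such that
\[
\sum_j\theta_jU_\alpha(z_j;f)\ \ge\ \sum_j\theta_jU_\alpha(x^{t_j};f)\quad\text{for every nondecreasing }f.
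\]
That is, the bundles in a pool of rejected plans never first-order stochastically dominate the bundles in the corresponding pool of chosen plans.

Let $Y$ consist of $0$ and all the bundles $x^{t,k}$ with $0\le k\le K_t$. Let $\LL(\alpha)$ be the following finite system in the unknown $v\in\R^Y$:
\begin{gather}
v(y)>v(y'),\label{eq:L1}\\
U_\alpha(x^t;v)>\alpha\sum_{k=1}^{K_t}v(y^k)+(1-\alpha)v(y^0).\label{eq:L2}
\end{gather}
We impose \eqref{eq:L1} for all distinct $y\ge y'$ in $Y$. We impose \eqref{eq:L2} for all $t$ and $y^0,\dots,y^{K_t}\in Y$ such that some comparison $(t,z)$ has $z^k\ge y^k$ for $k=0,\dots,K_t$.

\begin{thm}\label{thm:char}
For any dataset $\D$ and any $\alpha\in[0,1]$, the following are equivalent:\\
(i) $\D$ satisfies $\alpha$-SARP;\\
(ii) $\LL(\alpha)$ has a solution;\\
(iii) a nondecreasing function $\alpha$-rationalizes $\D$;\\
(iv) a continuous and increasing function $\alpha$-rationalizes $\D$.
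\end{thm}

The system $\LL(\alpha)$ is that of Ellis and Freeman with one correction: it retains a rejected plan even when rounding its bundles down to $Y$ reproduces the chosen bundles.\footnote{The proof in the March 2024 version of their paper omits these comparisons. To see that they matter, suppose that in one decision the DM picks $(1,0)$ from the budget $2y_1+y_2\le2$ and $(0,1)$ from the budget $y_1+2y_2\le 2$. The plan $((0,2),(2,0))$ is better for every increasing $u$. Yet with their default $Y=\{0,(1,0),(0,1),(1,1)\}$, the index $v(y)=y_1+y_2$ satisfies all of their inequalities. This observation concerns the printed algorithm, and we make no claim about their empirical results.} Theorem \ref{thm:char} also supplies an axiom and shows that continuity has no testable content. Since all the inequalities are strict, a dataset that passes at $\alpha=0$ or $\alpha=1$ passes at nearby weights as well. So the model fits for some $\alpha\in[0,1]$ exactly when $A(\D)$ is non-empty.

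The size of $\LL(\alpha)$ can be exponential in the number of parts. For concave utility, a system of polynomial size suffices.

\begin{prop}\label{prop:concave}
Let $\alpha\in(0,1)$, and let each $B^{t,k}$ be a linear budget with prices $p^{t,k}$. A concave and increasing function $\alpha$-rationalizes $\D$ if and only if every choice exhausts its budget and there are $v\in\R^Y$, vectors $g^{t,k}\gg0$, and numbers $\mu^{t,k}$ such that, for all $t$,
\begin{align}
v(y)&<v(x^{t,k})+g^{t,k}\cdot(y-x^{t,k})&&\text{for }0\le k\le K_t,\ y\in Y\setminus\{x^{t,k}\},\label{eq:af1}\\
\mu^{t,k}p^{t,k}&\ge\alpha g^{t,k}+(1-\alpha)g^{t,0}&&\text{for }1\le k\le K_t,\label{eq:af2}
\end{align}
with equality in \eqref{eq:af2} in each coordinate where $x^{t,k}$ is positive. The set of $\alpha\in(0,1)$ for which this holds is open.
\end{prop}

\subsection{Identification}

Four decisions are enough to disconnect the identified set.

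\begin{example}\label{ex:four}
There is one decision for each pair $(i,j)=(1,2),(2,3),(3,4),(1,4)$. Its first part is $\{(i,0),(i-1,1)\}$, and its second part is the endowment $\{(j-i,0)\}$. The DM picks $(i,0)$ in the first and third decisions only. With $S_i=u(i,0)-u(i-1,1)$, the choices say that
\[
S_1+rS_2>0,\qquad S_2+rS_3<0,\qquad S_3+rS_4>0,\qquad S_1+rS_4<0 .
\]
At $r=1$, the sum of the first and third inequalities contradicts the sum of the other two. At any other $r>0$ they have a solution, because the four linear forms have determinant $r-r^3$. A small multiple of that solution is generated by an increasing perturbation of $u(y)=y_1+y_2$. Hence $A(\D)=(0,1)\setminus\{\frac12\}$.
\end{example}

Our main result describes every identified set. Call a dataset \emph{elementary} if it has two goods, at most two parts in each decision, and linear budgets, with integer prices, incomes, and choices. Say that a two-good dataset $\D$ \emph{realizes} $A\subseteq(0,1)$ if both of the following hold.
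\begin{itemize}
\item[(R1)] For each $\alpha\in A$, there is a concave and increasing $w:\R_+\to\R$ such that $u(y)=w(y_1)+w(y_2)$ $\alpha$-rationalizes $\D$.
\item[(R2)] For each $\alpha\in(0,1)\setminus A$ and each increasing $u$, there is a decision in which changing the choice in a single part strictly raises $U_\alpha(\cdot\,;u)$.
\end{itemize}

\begin{thm}\label{thm:sets}
For any $A\subseteq(0,1)$, the following are equivalent:\\
(i) $A=A(\D)$ for some dataset $\D$;\\
(ii) $A$ is a finite, possibly empty, union of open intervals with algebraic endpoints;\\
(iii) some elementary dataset realizes $A$.
\end{thm}

The utility in (R1) is risk-averse expected utility over two equally likely states. So a dataset that realizes $A$ has identified set $A$ for every class of increasing utility functions that contains these. By (R2), the same is true under PNB-PE, and it remains true if choices may reflect indifference. The numbers of goods and parts cannot be lowered: with one good, or with one part in each decision, $A(\D)$ is empty or all of $(0,1)$.

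Theorem \ref{thm:sets} also shows that strict choices never identify $\alpha$ exactly when $u$ is unknown. In contrast, \citet[Theorem 3]{EF} give conditions for exact identification when $u$ is known.

The idea of the proof is to make the DM solve an arbitrary system of strict linear inequalities whose coefficients are polynomials in $r$. Each unknown is the utility difference along a short segment of a budget line. As in Example \ref{ex:four}, a two-part decision reveals the sign of $S+rS'$ for two parallel segments. Three segments that form a triangle perform addition. The obstacle is concavity. The utility differences around a triangle determine marginal utility there, and marginal utility must fall as consumption rises, so the triangles must be placed in the right order before the solution is known. We handle this by building a baseline at which all the revealed inequalities hold with equality and the triangles have distinct, known marginal utilities. Adding a small multiple of any solution to the baseline then preserves their order.

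The same construction gives sharp bounds on how irregular the identified set can be.

\begin{thm}\label{thm:size}
Fix $K\ge2$, and consider all datasets with $T$ decisions of at most $K$ parts each. As $T\to\infty$:\\
(i) the largest possible number of components of $A(\D)$ is $2^{\Theta(T)}$, and\\
(ii) the smallest possible length of a component of $A(\D)$ is $2^{-\Theta(T^2)}$.\\
Both orders are attained by elementary datasets that realize their identified sets.
\end{thm}

The constants depend on $K$, but not on the number of goods or the feasible sets. By (ii), a grid with $2^{O(T^2)}$ equally spaced points meets every component. The algorithm below is faster than searching that grid.

\subsection{Computation}

For computational statements, the data are rational numbers written in binary, and each feasible set is a linear budget or an explicit finite list. The test at a \emph{known weight} takes $\D$ and a rational $\alpha\in(0,1)$ and asks whether the model fits at $\alpha$. The test at an \emph{unknown weight} asks whether it fits at some $\alpha\in(0,1)$. Recall that a problem is in $\Sigma_2^p$ if its positive instances have certificates of polynomial length whose validity is a coNP question.

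\begin{thm}\label{thm:comp}
(i) The tests have the following complexity.
\begin{center}\upshape\small
\begin{tabular}{llcc}
\toprule
Model & Parts per decision & Known weight & Unknown weight\\
\midrule
PNB & at most $K$, fixed $K\ge2$ & in P & NP-complete\\
PNB & unrestricted & coNP-complete & $\Sigma_2^p$-complete\\
PNB-PE & unrestricted & in P & NP-complete\\
Concave PNB, linear budgets & unrestricted & in P & NP-complete\\
\bottomrule
\end{tabular}
\end{center}
All the hardness results hold with two goods and linear budgets. The coNP-hardness holds at every fixed $\alpha\in(0,1)$. The three NP-hardness results hold for elementary datasets whose entries are bounded by a polynomial in $T$.

(ii) For fixed $K\ge2$, the set $A(\D)$ can be computed exactly in time $2^{O(T)}$ plus a polynomial in the length of the input. Under the Exponential Time Hypothesis, no algorithm decides whether $A(\D)$ is empty in time $2^{o(T)}$ times a polynomial in the length of the input, even for elementary datasets.
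\end{thm}

The hard instances use the digits of $r$ to record a truth assignment, so that searching for a weight means searching over assignments. A decision with many parts adds a second search, over the sets of parts in which the DM might have changed their choices together. Personal equilibrium ignores such joint changes, and concavity replaces them with first-order conditions. This explains the last two rows of the table.

Experiments often restrict subjects to integer bundles. Our elementary datasets still satisfy (R1) and (R2) when each budget is replaced by its integer points, because every bundle used to prove (R2) has integer coordinates. In that case (R1) involves finitely many strict inequalities, so $w$ can also be taken smooth and strictly concave.

\section{Existing Results on Testing}\label{sec:lit}

The closest work is \citet{EF}, from whom we take the model and the idea of rounding bundles down to a finite set. That idea is related to the method of \citet{PQR} for choice under risk. Axioms that rule out dominating mixtures of rejected alternatives go back to the study of expected utility by \citet{Fishburn} and \citet{Border}; see also \citet{Clark}. \citet{NOQ} obtain continuous and monotone rationalizations on general compact sets, without the additive structure of $U_\alpha$. Theorem \ref{thm:char} adapts these ideas, and Proposition \ref{prop:concave} adapts those of \citet{Afriat} and \citet{MR}. Our main contribution is Theorems \ref{thm:sets}--\ref{thm:comp}.

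Other revealed preference tests are known to be hard. A leading case is weak separability \citep{Echenique,CDDH}. In a setting nearer to ours, \citet{BC} characterize mental accounting by conditions that require a search over partitions of the goods. In our problem, the only unknown that keeps the test from being a linear program is a single number.

Linear programs whose coefficients depend on one parameter are NP-hard in general. \citet{BGP} prove this for feasibility with polynomial coefficients, and \citet{BCLL} prove it for optimization with affine coefficients. Both papers also prove matching upper bounds, and our Lemma \ref{lem:minors} is a standard argument of that kind. Their lower bounds allow arbitrary coefficient matrices, so they do not settle the case of inequalities that come from budgets in the plane and a common utility function. Proposition \ref{prop:encode} in the Appendix closes that gap. Our way of reading digits from a parameter, Lemma \ref{lem:digits}, is a recursive, linear-size variant of a construction of \citet{Matsui}, which rests on the product bounds of \citet{McCormick}. The short intervals in Theorem \ref{thm:size} use polynomials of the type introduced by \citet{Mignotte}.

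\section{Conclusion}

We extend the test of partial-narrow bracketing from one weight to all weights at once. The identified set can be computed exactly, but it can have almost any shape, and no test is fast on all datasets unless $\mathrm{P}=\mathrm{NP}$. An analyst should therefore compute the set itself before summarizing it by an upper and a lower bound.

Our lower bounds concern worst cases, and they do not say how often irregular identified sets occur among actual subjects. On continuous budgets they also use utility functions with kinks. We do not determine the identified sets that arise there when utility is required to be differentiable.

\appendix

\section{Theoretical Appendix: Proofs and Constructions}

We use two standard facts about finite homogeneous systems of weak and strict linear inequalities \citep{Schrijver}. With rational coefficients, solvability can be decided in polynomial time. By the \emph{transposition theorem}, the system has no solution if and only if some nonnegative combination of its rows is zero and gives positive weight to a strict row.

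\subsubsection*{Proof of Theorem \ref{thm:char}}

Clearly (iv) implies (iii). Taking $f=u$ shows that (iii) implies (i).

Suppose that (ii) fails. Then a nontrivial nonnegative combination of the rows of $\LL(\alpha)$ vanishes. It gives positive weight to some row \eqref{eq:L2}, since $v(y)=\sum_iy_i$ satisfies every row \eqref{eq:L1}. Evaluate the combination at the restriction to $Y$ of a nondecreasing $f$. The rows \eqref{eq:L1} contribute a nonnegative amount. So the weighted sum of the left sides of \eqref{eq:L2} is at most that of the right sides. Each right side is at most $U_\alpha(z;f)$ for a comparison $(t,z)$ that generates the row. Hence (i) fails.

It remains to derive (iv) from a solution $v$ of $\LL(\alpha)$. The step function $u_*(a)=\max\{v(y):y\in Y,\ y\le a\}$ equals $v$ on $Y$ by \eqref{eq:L1}, and it $\alpha$-rationalizes $\D$ by \eqref{eq:L2}. The functions
\[
u_M(a)=\max_{y\in Y}\big[v(y)-M\|(y-a)^+\|_1\big]
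\]
are continuous and nondecreasing, and they decrease pointwise to $u_*$ as $M\to\infty$. Choose $\rho>0$ so that any two distinct numbers that occur as coordinates in $Y$ differ by at least $2\rho$. Take $M\rho>\max v-\min v$. For $y\in Y$ and $\|a-y\|_\infty<\rho$, we then have
\begin{equation}\label{eq:local}
u_M(a)\le v(y),\quad\text{with equality if and only if }a\ge y.
\end{equation}
Indeed, the term for $y'\neq y$ is below $v(y)$, by \eqref{eq:L1} if $y'\le y$ and by the choice of $M$ otherwise.

Call a plan $z$ \emph{near} if $\|z^k-x^{t,k}\|_\infty<\rho$ for $k=0,\dots,K_t$. If a near plan is at least as good as $x^t$ under $u_M$, then \eqref{eq:local} gives $z^k\ge x^{t,k}$ for every $k$ that has positive weight in $U_\alpha$. So it is at least as good under $u_*$, and therefore equals $x^t$. The plans that are not near form a compact set. This set is covered by the open sets $\{z:U_\alpha(z;u_M)<U_\alpha(x^t;v)\}$, which grow with $M$. Hence $u_M$ $\alpha$-rationalizes $\D$ for some $M$, which we now fix.

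Enumerate the nondegenerate compact intervals $J_1,J_2,\dots$ of $\R_+$ that have rational endpoints and contain no coordinate of a point of $Y$. Let $\phi_j(a)$ be the sum over $i$ of the lengths of $J_j\cap[0,a_i]$. This function is bounded, continuous, nondecreasing, and constant in a neighborhood of each point of $Y$. Thus $U_\alpha(\cdot\,;\phi_j)$ is constant on an open neighborhood of $x^t$. Outside that neighborhood, the advantage of $x^t$ under $u_M$ is bounded away from zero. So there is $\varepsilon_j>0$ with $\varepsilon_j\phi_j\le1$ such that $u_M+\varepsilon_j\phi_j$ $\alpha$-rationalizes $\D$. The continuous function $\sum_{j\ge1}2^{-j}(u_M+\varepsilon_j\phi_j)$ then does so too. It is increasing because every nondegenerate interval of $\R_+$ contains some $J_j$. \hfill$\square$

\subsubsection*{Proof of Proposition \ref{prop:concave}}

Suppose the conditions hold, and let
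\[
u(a)=\min_{t,\ 0\le k\le K_t}\big[v(x^{t,k})+g^{t,k}\cdot(a-x^{t,k})-\varepsilon\|a-x^{t,k}\|_1\big].
\]
For small $\varepsilon>0$, this is concave and increasing, and $u(x^{t,k})=v(x^{t,k})$ by \eqref{eq:af1}. For any comparison $(t,z)$,
\begin{align*}
U_\alpha(z;u)-U_\alpha(x^t;u)&<\sum_{k\ge1}\big(\alpha g^{t,k}+(1-\alpha)g^{t,0}\big)\cdot(z^k-x^{t,k})\\
&\le\sum_{k\ge1}\mu^{t,k}p^{t,k}\cdot(z^k-x^{t,k})\le0,
\end{align*}
where we use that \eqref{eq:af2} forces $\mu^{t,k}>0$.

Conversely, let a concave and increasing $u$ $\alpha$-rationalize $\D$. Budgets are exhausted because $u$ is increasing. Let $\bar u(a)$ be the maximum of $\sum_y\theta_yu(y)$ over probability vectors $\theta$ on $Y$ with $\sum_y\theta_yy\le a$. Then $\bar u\le u$ with equality on $Y$, so $\bar u$ $\alpha$-rationalizes $\D$. By linear programming duality, $\bar u$ is the minimum of finitely many nondecreasing affine functions, and this formula extends it to $\R^n$. The function $U_\alpha(\cdot\,;\bar u)$ is concave and piecewise linear, with a unique maximizer on the polytope of plans. So for some $c>0$,
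\[
U_\alpha(x^t;\bar u)-U_\alpha(z;\bar u)\ge c\|z-x^t\|\quad\text{for all comparisons }(t,z).
\]
The maximizer is therefore unchanged by perturbations with a small Lipschitz constant. A small change in $\alpha$ is such a perturbation, which proves openness. So is replacing $\bar u$ by $\tilde u(a)=\bar u(a)+\varepsilon\sum_i\log(1+a_i)$ for small $\varepsilon>0$. The function $\tilde u$ is strictly concave on a neighborhood of $\R^n_+$, and its supergradients are strictly positive. The Kuhn--Tucker conditions for $U_\alpha(\cdot\,;\tilde u)$ give supergradients $g^{t,k}$ of $\tilde u$ at $x^{t,k}$ that satisfy \eqref{eq:af2} with the stated equalities. Strict concavity gives \eqref{eq:af1} with $v=\tilde u|_Y$. \hfill$\square$

\subsubsection*{Encoding inequalities in choices}

An \emph{$r$-system} is a finite, non-empty list of inequalities in real unknowns $\xi_i$. Each says that a non-empty sum of terms $\pm2^jr^{j'}\xi_i$ is positive, where $j$ and $j'$ are nonnegative integers. Its \emph{size} is the sum of $1+j+j'$ over all terms. Binary expansion lets us use any integer polynomials in $r$ as coefficients. We may also clear denominators, and we may allow constant terms by multiplying them by one extra unknown that is required to be positive.

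\begin{prop}\label{prop:encode}
Given an $r$-system of size $s$, one can construct in time polynomial in $s$ an elementary dataset that realizes
\[
\{\alpha\in(0,1):\text{the system has a solution at }r=(1-\alpha)/\alpha\}.
\]
It has $\Theta(s)$ decisions, and its entries are bounded by a polynomial in $s$.
\end{prop}

\begin{proof}
\textbf{Step 1: Balancing the inequalities.} Replace each term $\pm2^jr^{j'}\xi_i$ by the last member of a chain of new unknowns. The chain starts with $\zeta_0<\pm\xi_i$, continues with $j$ inequalities $\zeta_{l+1}<2\zeta_l$, and ends with $j'$ inequalities $\zeta_{l+1}<r\zeta_l$. Write each of the latter as the pair $\theta+r\zeta_l>0$ and $-\theta-\zeta_{l+1}>0$, with a new unknown $\theta$ each time. Next add three unknowns and the inequalities
\[
\omega<0,\qquad o^++r\omega>0,\qquad o^-+ro^+<0 .
\]
Write each inequality that involves neither $r$ nor $\omega$ as $F>0$. Replace it by $F+c\,o^--c'o^+>0$, where $c$ and $c'$ are the smallest positive integers that make the coefficients sum to zero. Apart from $\omega<0$, every inequality now has one of the forms
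\begin{gather}
P_1+\dots+P_L>P'_1+\dots+P'_L,\label{eq:bal}\\
\pm(S+rS')>0.\label{eq:mult}
\end{gather}
In \eqref{eq:bal}, the $P_l$ and $P'_l$ are unknowns other than $\omega$, possibly repeated, and the lengths $L$ sum to $\Theta(s)$. No original unknown $\xi_i$ occurs in \eqref{eq:mult}. If we list the $\theta$'s first, then $o^-$, and $\omega$ last, then $S$ precedes $S'$ in every instance of \eqref{eq:mult}.

For each $r>0$, the new system has the following property.
\begin{itemize}
\item[($*$)] Every solution of the original system extends to a solution of the new one. Conversely, if $\omega<0$ and all other new inequalities hold weakly, then the $\xi_i$ solve the original system.
\end{itemize}
For the first claim, make the chain inequalities nearly tight, and then take $(\omega,o^+,o^-)$ to be a small positive multiple of $(-1,2r,-3r^2)$. For the second, the hypotheses give $o^-<0<o^+$. So each $F$ is strictly positive, and the last member of each chain is at most the term it replaced.

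\textbf{Step 2: Triples and a baseline.} For each inequality \eqref{eq:bal}, introduce new unknowns $\eta_0,\dots,\eta_L$ and $\chi_1,\dots,\chi_{4L+2}$, and set $\chi_{4L+3}=\chi_1$. Form the list
\[
(R_1,\dots,R_{4L+2})=(\eta_0,P_1,\eta_1,\dots,P_L,\eta_L,\ \eta_0,P'_1,\eta_1,\dots,P'_L,\eta_L),
\]
and replace \eqref{eq:bal} by
\begin{equation}\label{eq:cycle}
(-1)^j(R_j-\chi_j-\chi_{j+1})>0,\qquad j=1,\dots,4L+2 .
\end{equation}
The left sides sum to $\sum_lP_l-\sum_lP'_l$. If this is positive, we can choose the $\chi_j$ successively to make all the left sides equal, and hence positive. So ($*$) still holds.

Give $\chi_j$ \emph{type} 1 when $j$ is even and type 2 when $j$ is odd. Give every other unknown type 3. Each inequality \eqref{eq:cycle} is then a \emph{triple}
\begin{equation}\label{eq:triple}
\pm(S^1+S^2-S^3)>0,
\end{equation}
where $S^\kappa$ is an unknown of type $\kappa$.

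We assign an integer \emph{baseline} $\sigma(S)$ to each unknown. It is $0$ for all the unknowns present at the end of Step 1. Set $\sigma(\eta_0)=2$ and $\sigma(\eta_l)=8$ for $l\ge1$. Given an integer $h_1\ge4$, set
\[
h_{j+1}=h_j-(-1)^j\sigma(R_j),\qquad\sigma(\chi_j)=(-1)^jh_j .
\]
This is consistent, since each $\eta_l$ occupies one odd and one even position and so $h_{4L+3}=h_1$. In every triple,
\begin{equation}\label{eq:base}
\sigma(S^1)+\sigma(S^2)=\sigma(S^3)\in\{0,2,8\}.
\end{equation}
Define the \emph{slope} of a triple as $\lambda=(\sigma(S^1)-\sigma(S^2))/2$. For the $j$th triple in \eqref{eq:cycle}, it equals $(h_j+h_{j+1})/2$. The successive values of $\lambda-h_1$ are
\[
1;\quad 2,6,\dots,8L-2;\quad 8L+1;\quad 8L,8L-4,\dots,4,
\]
which are distinct. Choose $h_1$ for the different inequalities \eqref{eq:bal} so that the ranges $[h_1,h_1+8L+2]$ follow one another without overlap. Then all the slopes are distinct integers greater than $4$. Some integer $\Lambda=O(s)$ bounds every slope and every $|\sigma(S)|$.

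\textbf{Step 3: The dataset.} Let $V$ be the number of unknowns other than $\omega$. Put
\begin{gather*}
b=4(\Lambda+V),\qquad N=b^2,\qquad C=10N,\\
q^1=(N+b+1,-N),\qquad q^2=(N+b-1,-N),\qquad q^3=q^1+q^2 .
\end{gather*}
The vectors $q^1,q^2,q^3$ are orthogonal to the prices $(N,N+b+1)$, $(N,N+b-1)$, and $(N,N+b)$, respectively.

We create one \emph{site} for each unknown and each triple. First come the $V$ unknowns other than $\omega$, ordered so that $S$ precedes $S'$ in \eqref{eq:mult}. Next come the triples, in decreasing order of slope. Last comes $\omega$. The number $W$ of sites is at most $\Lambda+V=b/4$. Site $i$ has \emph{rank} $W+i$ and base point $a_i=C(W+i)(1,1)$. Consider the directed edges
\[
a_i\to a_i+q^1,\qquad a_i+q^1\to a_i+q^3,\qquad a_i\to a_i+q^3,
\]
which have types 1, 2, and 3. The site of a triple has all three edges. The site of an unknown has only the edge of that unknown's type. The \emph{points} of a site are the endpoints of its edges. Their coordinates are within $3N$ of those of $a_i$.

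The \emph{value} of an edge under $u$ is the utility at its head minus the utility at its tail. We identify each unknown with the value of its edge. The values at the site of a triple have the form $X^1$, $X^2$, and $X^1+X^2$.

A \emph{link} is a two-part decision attached to edges of the same type at sites $i<j$. In part 1, the budget line contains the edge at site $i$. In part 2, prices are $(1,1)$ and the budget line passes through $e=a_j-a_i=C(j-i)(1,1)$. The DM chooses $e$ in part 2. In part 1, they choose the head of the edge if the link has sign $+$, and the tail if it has sign $-$. Let $S$ and $S'$ be the values of the edges at $i$ and $j$. The chosen plan beats a switch to the other endpoint exactly when $\pm(S+rS')>0$. We call this the \emph{link condition}.

The dataset has one link for each inequality \eqref{eq:mult}. For each triple \eqref{eq:triple}, it has three links, from the sites of the three unknowns to the site of the triple, with conditions
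\begin{equation}\label{eq:three}
\pm(S^1+rX^1)>0,\qquad\pm(S^2+rX^2)>0,\qquad\mp\big(S^3+r(X^1+X^2)\big)>0 .
\end{equation}
These sum to \eqref{eq:triple}. Conversely, if \eqref{eq:triple} holds, then \eqref{eq:three} holds with $rX^\kappa=-S^\kappa+(S^1+S^2-S^3)/3$ for $\kappa=1,2$. Note that the lower site of a link always belongs to an unknown other than $\omega$.

Finally, there is a one-part decision with prices $(N,N+b+1)$, in which the DM exhausts the budget by choosing $a_W$. The dataset is elementary and has the size claimed.

\textbf{Step 4: Condition (R2).} Suppose that $u$ is increasing and that no change in a single part raises $U_\alpha$. Then all link conditions hold weakly, and hence so do \eqref{eq:mult} and \eqref{eq:triple}. In the one-part decision, $a_W+q^3$ costs $2N$ less than $a_W$. So $u(a_W)\ge u(a_W+q^3+(1,0))>u(a_W+q^3)$, which says that $\omega<0$. By ($*$), the original system has a solution.

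\textbf{Step 5: Condition (R1).} Fix an $r$ at which the original system has a solution. By Steps 1--3, there are numbers $S_*$ and $X_*^\kappa$ that satisfy all link conditions, with $\omega_*<0$. For $\varepsilon>0$, assign the edges the values
\[
S=-r\sigma(S)+\varepsilon S_*,\qquad X^\kappa=\sigma(S^\kappa)+\varepsilon X^\kappa_*\quad(\kappa=1,2).
\]
By \eqref{eq:base}, the baseline cancels from every link condition. So the left side of each condition is a fixed positive multiple of $\varepsilon$.

For each site we choose $g\in\R^2$ such that $g\cdot q^\kappa$ is the value of its edge of type $\kappa$, whenever it has one.
\begin{itemize}
\item At site $i\le V$, put $g_1=(1+r)(\Lambda+V+1-i)$. The edge determines $g_2$.
\item At a triple, $X^1$ and $X^2$ determine $g$. Since $q^1-q^2=(2,0)$, we have $g_1=(X^1-X^2)/2$, which equals $\lambda$ at $\varepsilon=0$.
\item At site $W$, put $g=(\gamma,2\gamma)$, where $\gamma=-\varepsilon\omega_*/(2N-2b)>0$.
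\end{itemize}
Consider $\varepsilon=0$ and a site other than $W$. Take its edge, or its edge of type 3 if it is a triple. Let $\tilde S$ be the value of that edge, halved if its type is 3. Then $N(g_2-g_1)=(b+c)g_1-\tilde S$ for some $c\in\{-1,0,1\}$. Also $|\tilde S|\le g_1$, since $|\tilde S|\le r\Lambda$ at an unknown and $|\tilde S|\le4$ at a triple. Hence
\[
1<\frac{g_2}{g_1}\le1+\frac{b+2}{b^2}<1+\frac1{\Lambda+V}.
\]
From each of these sites to the next, $g_1$ falls by a factor of at least $1+1/(\Lambda+V)$. Writing $g(i)$ for the vector at site $i$, we conclude that for all small $\varepsilon>0$,
\begin{equation}\label{eq:slopes}
g_2(1)>g_1(1)>g_2(2)>g_1(2)>\dots>g_2(W)>g_1(W)>0 .
\end{equation}
All the drops before $g_2(W)$ in this sequence stay bounded away from zero as $\varepsilon\to0$.

The \emph{lower knot} of a site is the smallest second coordinate of its points, and the \emph{upper knot} is the smallest first coordinate. All second coordinates of the site lie between its two knots. All its first coordinates lie between its upper knot and the lower knot of the next site. Define a continuous, piecewise linear $w$ with slope $g_2(i)$ between the two knots of site $i$, and slope $g_1(i)$ from the upper knot to the next lower knot (or to infinity if $i=W$). Extend it to the left so that its slope drops by $\Gamma=1+rg_2(1)$ at each of $C,2C,\dots,WC$ and at the first lower knot. By \eqref{eq:slopes}, $w$ is concave and increasing. The function $u(y)=w(y_1)+w(y_2)$ has $g(i)$ as a supergradient at every point of site $i$.

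Consider a link from site $i$ to site $j$, with edge vector $q$ and chosen plan $(x,e)$. The number $\Delta=(g(i)+rg(j))\cdot q$ has the sign of the link and tends to zero with $\varepsilon$. If $\Delta>0$, then $x_2$ is the lower knot of site $i$, and we put $\hat g=g(i)+(0,\Delta/|q_2|)$. If $\Delta<0$, then $x_1$ is the upper knot, and we put $\hat g=g(i)+(|\Delta|/q_1,0)$. Since $i<W$, for small $\varepsilon$ the altered coordinate of $\hat g$ lies strictly between the one-sided slopes of $w$ at that knot. So $\hat g$ is a supergradient at $x$. Moreover $(\hat g+rg(j))\cdot q=0$, so $\hat g+rg(j)$ is a positive multiple of the prices in part 1.

The supergradients at $e$ form a square that is centered on the diagonal and has side $\Gamma>r|g_1(j)-g_2(j)|$. Its interior therefore contains a vector $\tilde g$ such that $\tilde g+rg(j)$ is a positive multiple of $(1,1)$. For any plan $z$,
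\[
\frac{U_\alpha(z;u)-U_\alpha((x,e);u)}{\alpha}\le(\hat g+rg(j))\cdot(z^1-x)+(\tilde g+rg(j))\cdot(z^2-e)\le0 .
\]
Equality in the first step requires that $z^2=e$ and that $z^1$ agree with $x$ in the altered coordinate. Equality in the second requires that $z^1$ lie on the budget line. Together they give $z=(x,e)$.

In the one-part decision, the supergradients at $a_W$ form the square $[\gamma,2\gamma]^2$. Its interior contains a multiple of $(N,N+b+1)$, so $a_W$ is the unique maximizer. This proves (R1).
\end{proof}

\subsubsection*{Critical weights}

The next lemma limits how solvability can vary with $\alpha$.

\begin{lem}\label{lem:minors}
Consider a finite homogeneous system of weak and strict linear inequalities in $m$ unknowns. Suppose each row has the form $c+\alpha c'$ with $c,c'\in\mathbb Z^m$ and $\|c\|_1+\|c'\|_1\le H$, where $H\ge2$. Call $\alpha\in[0,1]$ \emph{critical} if it is $0$, $1$, or a root of a minor of the coefficient matrix that is not identically zero. Solvability at $\alpha$ is determined by the signs of the minors at $\alpha$, so it is constant between consecutive critical values. Distinct critical values are at least $H^{-O(m^2)}$ apart.
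\end{lem}

\begin{proof}
The nonnegative combinations of the rows that vanish form a pointed cone. By the transposition theorem, the system has no solution exactly when some extreme ray of this cone gives positive weight to a strict row. The extreme rays correspond to the minimal dependent sets of rows whose dependence has coefficients of one sign. By Cramer's rule, the signs of the minors determine these sets.

A minor is an integer polynomial of degree at most $m$ whose coefficients have absolute sum at most $H^m$. Any two critical values are roots of a product of $\alpha(1-\alpha)$ and at most two nonzero minors. We use the following root separation bound \citep{Rump}: if an integer polynomial has degree $d\geq 2$ and its coefficients have absolute sum $E$, then its distinct real roots are at least $(2dE)^{-O(d)}$ apart, whether or not it has repeated roots. Here $d\le2m+2$ and $E\le2H^{2m}$.
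\end{proof}

When decisions have at most $K$ parts, the lemma applies to $\LL(\alpha)$ with $m=|Y|\le(K+1)T+1$ and $H=2K+4$.

\subsubsection*{Proof of Theorem \ref{thm:sets}}

By definition, (iii) implies (i). Suppose (i) holds. By Theorem \ref{thm:char}, $A$ is the set of $\alpha\in(0,1)$ at which $\LL(\alpha)$ is solvable. It is open because the inequalities are strict. By Lemma \ref{lem:minors}, its boundary consists of finitely many algebraic numbers. This is (ii).

Suppose (ii) holds. The corresponding set of $r>0$ is described by a finite combination, using ``and'' and ``or,'' of conditions $r>c$ and $r<c$ with $c$ algebraic. Let $P$ be an integer polynomial with $P(c)=0$ and $P'(c)>0$. Choose rationals $c^-<c<c^+$ so that $c$ is the only root of $P$ in $[c^-,c^+]$. Then
\begin{align*}
r>c&\iff r>c^-\text{ and }\big(P(r)>0\text{ or }r>c^+\big),\\
r<c&\iff r<c^+\text{ and }\big(P(r)<0\text{ or }r<c^-\big).
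\end{align*}
By the distributive law, the set is thus described by a conjunction of clauses ``$P_1(r)>0$ or \dots\ or $P_k(r)>0$'' with integer polynomials $P_i$. Such a clause holds exactly when there are $\xi_1,\dots,\xi_k>0$ with $\sum_iP_i(r)\xi_i>0$. Using separate unknowns for each clause gives an $r$-system, and Proposition \ref{prop:encode} gives (iii). \hfill$\square$

\subsubsection*{Reading digits from the weight}

Fix $d\ge1$. The \emph{digit system} has unknowns $\nu_0,\dots,\nu_{d-1}$ and $Q_0,\dots,Q_{d-1}$. Put $\nu_d=Q_d=0$ and $\pi_i=\nu_{i-1}-\nu_i/4$, so that $\nu_0=\sum_i4^{1-i}\pi_i$. Its inequalities are, for $i=1,\dots,d$,
\begin{gather}
0<\pi_i<1,\qquad Q_{i-1}>\pi_i+\tfrac1{16}Q_i+\tfrac12\max\{0,\ \nu_i-\tfrac43(1-\pi_i)\},\label{eq:dig1}\\
Q_0-2(r-1)\nu_0+(r-1)^2<64^{-d}.\label{eq:dig2}
\end{gather}
Each maximum stands for two linear inequalities, so this is an $r$-system of size $O(d)$. For $\beta\in\{0,1\}^d$, let $r_\beta=1+\sum_i4^{1-i}\beta_i$.

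\begin{lem}\label{lem:digits}
(i) For any solution of the digit system, there is $\beta\in\{0,1\}^d$ with $\|\pi-\beta\|_\infty<1/(8d)$ and $|r-r_\beta|<4^{-d}$.\\
(ii) At $r=r_\beta$, there are solutions with $\pi$ arbitrarily close to $\beta$.
\end{lem}

\begin{proof}
(i) Since $0<\pi_i<1$, the maximum in \eqref{eq:dig1} is at least $\pi_i(\nu_i-\frac43(1-\pi_i))$. Subtracting $\nu_{i-1}^2=\pi_i^2+\pi_i\nu_i/2+\nu_i^2/16$ gives
\[
Q_{i-1}-\nu_{i-1}^2>\tfrac1{16}(Q_i-\nu_i^2)+\tfrac13\pi_i(1-\pi_i).
\]
Iterating and using \eqref{eq:dig2}, we obtain
\[
(r-1-\nu_0)^2+\tfrac13\sum_{i=1}^d16^{1-i}\pi_i(1-\pi_i)<64^{-d}.
\]
Let $\beta_i$ be an integer nearest to $\pi_i$. Then
\[
|\pi_i-\beta_i|\le2\pi_i(1-\pi_i)<6\cdot16^{i-1}64^{-d}\le\tfrac38\,4^{-d}\le\tfrac1{8d},
\]
and $|r-r_\beta|<8^{-d}+6\cdot64^{-d}\sum_i4^{i-1}<8^{-d}+2\cdot16^{-d}\le4^{-d}$.

(ii) Take $\pi=\beta$ and $Q_i=\nu_i^2$. Then $0\le\nu_i<4/3$, so the maximum equals $\beta_i\nu_i$. The inequalities for the $Q_{i-1}$ hold with equality, and the left side of \eqref{eq:dig2} is zero. Now move $\pi$ slightly into $(0,1)^d$, and choose $Q_{d-1},\dots,Q_0$ in turn just above their lower bounds.
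\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:size}}

(i) Identify each row $c+\alpha c'$ of $\LL(\alpha)$ with the point $(c,c')\in\mathbb Z^{2m}$. We may assume that there is at least one row. Let $\Pi$ be the convex hull of these points. By the transposition theorem, $\LL(\alpha)$ has no solution exactly when $\Pi$ contains a point $(c,c')$ with $c+\alpha c'=0$. Triangulate $\Pi$ using only rows as vertices. This triangulation does not depend on $\alpha$. It follows that $\LL(\alpha)$ is solvable if and only if, for every maximal simplex, the subsystem formed by its vertices is solvable.

Let $d\le2m$ be the dimension of $\Pi$, and project $\Pi$ injectively onto $d$ of the coordinates. The maximal simplices become simplices with integer vertices and disjoint interiors, each of volume at least $1/d!$. They lie in the $\ell_1$ ball of radius $H$, which has volume $(2H)^d/d!$. So there are at most $(2H)^{2m}$ subsystems. Each has at most $2m+1$ rows, and therefore at most $2^{3m+1}$ minors and $2^{O(m)}$ critical values. By Lemma \ref{lem:minors}, every boundary point of $A(\D)$ is critical for one of the subsystems. Thus $A(\D)$ has $2^{O(T)}$ components.

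For the lower bound, apply Proposition \ref{prop:encode} to the digit system. The $2^d$ numbers $r_\beta$ are at least $4\cdot4^{-d}$ apart. By Lemma \ref{lem:digits}, they correspond to weights in distinct components of the identified set. The dataset has $O(d)$ decisions. Repeating a decision lets us reach any larger $T$.

(ii) By Lemma \ref{lem:minors}, each component has length at least $2^{-O(T^2)}$. For the converse, apply Proposition \ref{prop:encode} to
\[
\xi>0,\qquad(r-1)\xi>0,\qquad\big(1-r^{2d}(r-2^d)^2\big)\xi>0 .
\]
This system has size $O(d)$ and is solvable at $r=2^d$. Whenever it is solvable, we have $|r-2^d|<r^{-d}<1$. So $r>2^{d-1}$, and then $|r-2^d|<2^{-d(d-1)}$. The map $r\mapsto1/(1+r)$ does not increase distances. Hence the identified set is non-empty and has diameter at most $2^{1-d(d-1)}$. \hfill$\square$

\subsubsection*{Adding a decision with many parts}

The second row of the table in Theorem \ref{thm:comp} requires one more construction.

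\begin{lem}\label{lem:many}
Take an $r$-system whose unknowns include $\xi_1,\dots,\xi_K$, with $K\ge2$, and positive integers $\ell_0,\dots,\ell_K$. Call $I\subseteq\{1,\dots,K\}$ \emph{exact} if $\sum_{k\in I}\ell_k=\ell_0$. One can construct in polynomial time a dataset $\D$ with two goods and linear budgets such that, for every $\alpha\in(0,1)$, we have $\alpha\in A(\D)$ if and only if the system has a solution with $\sum_{k\in I}\xi_k<0$ for every exact $I$.
\end{lem}

\begin{proof}
Start with the dataset of Proposition \ref{prop:encode}. For $k\ge1$, let $\bar a_k$ be the base point of the site of $\xi_k$, whose edge is $\bar a_k\to\bar a_k+q^3$. Put
\[
\bar a_0=\sum_{k\ge1}\bar a_k,\qquad\ell=\sum_{k\ge0}\ell_k,\qquad \bar y_k=\bar a_k+\frac{\ell_k}{\ell}\,q^3\quad(k=0,\dots,K).
\]
For $k\ge1$, add $\bar y_k$ to the points of the site of $\xi_k$. Create a site with points $\bar a_0$ and $\bar y_0$. Its rank is the sum of the ranks of those $K$ sites, which exceeds $2W$. Add the following decisions, in which every choice exhausts its budget.
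\begin{itemize}
\item[(a)] For each $k\ge1$, a one-part decision with prices $(N,N+b+1)$ and choice $\bar y_k$. Here $\bar a_k+q^3$ is affordable and $\bar a_k$ is not.
\item[(b)] A one-part decision with prices $(N,N+b)$ and choice $\bar y_0$. Here $\bar a_0$ is affordable.
\item[(c)] A $K$-part decision in which part $k$ has prices $(N,N+b)$ and choice $\bar a_k$.
\end{itemize}

Suppose an increasing $u$ $\alpha$-rationalizes this dataset. By Step 4 above, the edge values solve the system. Decisions (a) and (b) give $u(\bar y_k)-u(\bar a_k)>\xi_k$ for $k\ge1$ and $u(\bar y_0)>u(\bar a_0)$. If $I$ is exact, then switching to $\bar y_k$ in the parts $k\in I$ of (c) yields the final bundle $\bar y_0$. This switch lowers $U_\alpha$, so $\sum_{k\in I}\xi_k<0$.

Conversely, take a solution as in the statement. Extend it to edge values that satisfy every link condition and $\omega<0$. Choose $\delta>0$ so that
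\begin{equation}\label{eq:delta}
\sum_{k\in I}(\xi_k+\delta)+r\delta<0\quad\text{for every exact }I.
\end{equation}
For $c=0,\dots,W$, regard $cC(1,1)$ as a one-point site of rank $c$. Distinct sites have distinct ranks. A point of rank $c$ has coordinate sum between $2cC$ and $2cC+2b$, and second coordinate at most $cC$.

Choose numbers $v_0(y)$ for the points of all sites that generate the edge values and satisfy $v_0(\bar y_0)=v_0(\bar a_0)+\delta$ and $v_0(\bar y_k)=v_0(\bar a_k)+\xi_k+\delta$ for $k\ge1$. Define
\[
v(y)=M\operatorname{rank}(y)+v_0(y),\qquad u(a)=\max\{v(y):y\le a,\ y\text{ a point of a site}\}.
\]
No point dominates another point of the same or a higher rank. So $u=v$ at all these points when $M$ is large. By Theorem \ref{thm:char}, it suffices to show that the nondecreasing function $u$ $\alpha$-rationalizes $\D$.

We claim that, for any plan $z$ and any $k\ge0$, the bundle $z^k$ dominates no point of higher rank than $x^{t,k}$. This is immediate if $x^{t,k}$ is $\bar a_0$ or $\bar y_0$. All price ratios $p_2/p_1$ lie in $[1,1+2/b]$. So if a budget line passes through a point of rank $c\le2W$, every affordable bundle has coordinate sum at most
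\[
2cC+2b+\tfrac2b\,cC\le2cC+2b+C<2(c+1)C .
\]
This proves the claim for individual parts. In a link from $i$ to $j$, part 2 adds at most $2(j-i)C$ to the coordinate sum, which proves the claim for the final bundle.

For large $M$, it follows that $z$ is strictly worse than $x^t$ unless every $z^k$, including $z^0$, dominates a point of the site of $x^{t,k}$. We check the plans $z\ne x^t$ that have this property.

In a one-part decision, no other affordable bundle dominates the choice. The only other affordable point of its site is $a_W+q^3$, $\bar a_k+q^3$, or $\bar a_0$, and this point has a lower value of $v$.

In a link, all points of the site of each choice lie on the corresponding budget line. So $z^2=e$, and $z^1$ is a point of the lower site. If $z^1=\bar y_k$, then the upper site $j$ belongs to a triple, because $\xi_k$ does not occur in \eqref{eq:mult}. In that case $z^0$ lies strictly between $a_j$ and $a_j+q^3$ and dominates neither. Nor does it dominate $a_j+q^1$, which costs more at prices $(N,N+b)$. Thus $z^1$ is the other endpoint of the edge, and $z$ is worse by the link condition.

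In decision (c), each $z^k$ with $k\geq1$ is likewise one of $\bar a_k$, $\bar y_k$, and $\bar a_k+q^3$. Then $z^0=\bar a_0+\theta q^3$ for some $\theta>0$. To dominate $\bar a_0$ or $\bar y_0$, it must have $\theta=\ell_0/\ell<1$. So no part uses $\bar a_k+q^3$, and the parts that use $\bar y_k$ form an exact set. The plan is worse by \eqref{eq:delta}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:comp}}

\textbf{Upper bounds in (i).} Fix $t$, bundles $y^0,\dots,y^{K_t}\in Y$, and a selection from each part that is given as a list. The plans that use this selection and have $z^k\ge y^k$ for all $k$ form a polytope. By maximizing and minimizing each coordinate, we can decide in polynomial time whether it contains a plan other than $x^t$. With at most $K$ parts, there are polynomially many such cases. So we can list and solve $\LL(\alpha)$ in polynomial time. This covers PNB-PE as well, through its reduction to two-part decisions. Proposition \ref{prop:concave} covers the concave model.

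With any number of parts, a selection certifies that a given row belongs to $\LL(\alpha)$. If $\LL(\alpha)$ has no solution, then the transposition theorem and Carath\'eodory's theorem give a subsystem of at most $|Y|+1$ rows with no solution. Hence the test at a known weight is in coNP.

In all four cases, the set of weights that pass is open. It is also the solvability set of a system to which Lemma \ref{lem:minors} applies, after clearing denominators, with $m$ and $\log H$ polynomial in the length of the input. If this set is non-empty, it contains the whole interval between two consecutive critical values, and so it contains a rational number of polynomial length. Guessing that number puts the test at an unknown weight in NP, or in $\Sigma_2^p$ for the second row.

\textbf{NP-hardness.} Take a 3-CNF formula with $d$ variables and $c$ clauses. Represent variable $i$ by $\pi_i$ and its negation by $1-\pi_i$. For each clause, add to the digit system the inequality that its literals sum to more than $1/2$. By Lemma \ref{lem:digits}(ii), a satisfying assignment $\beta$ gives a solution at $r_\beta$. By Lemma \ref{lem:digits}(i), any solution at any $r$ rounds to a satisfying assignment, since three false literals would sum to less than $3/8$. Proposition \ref{prop:encode} turns this system into an elementary dataset with $T=\Theta(d+c)$ and entries polynomial in $T$. By (R1) and (R2), each model in the table fits this dataset at some weight exactly when the formula is satisfiable.

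\textbf{coNP-hardness.} Apply Lemma \ref{lem:many} to the system $\xi_1>0,\dots,\xi_K>0$. Then $A(\D)=(0,1)$ if there is no exact set, and $A(\D)$ is empty otherwise. Deciding whether an exact set exists is the NP-complete Subset Sum problem.

\textbf{$\Sigma_2^p$-hardness.} Given a 3-CNF formula $\varphi$ and $d\geq1$, it is $\Sigma_2^p$-complete to decide whether some assignment $\beta$ of the first $d$ variables leaves $\varphi(\beta,\cdot)$ unsatisfiable \citep{Stockmeyer}. The standard reduction to Subset Sum \citep[Section 34.5.5]{CLRS} produces integers $\ell_0,\dots,\ell_K$ with the following property. Each variable has one item $k$ for ``true'' and one for ``false.'' Every exact set contains exactly one of the two, and the assignments that arise in this way are precisely those that satisfy $\varphi$.

Add unknowns $\xi_1,\dots,\xi_K$ to the digit system. For $i\le d$, require
\[
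\xi_k>\pi_i-1+\tfrac1{2d}\quad\text{or}\quad\xi_k>-\pi_i+\tfrac1{2d},
\]
according as $k$ is the ``true'' or the ``false'' item of variable $i$. Require $\xi_k>0$ for all other items. If an exact set gives the first $d$ variables the values $\beta'$, then its lower bounds sum to $\frac12-\|\pi-\beta'\|_1$. Now apply Lemma \ref{lem:many}.

Suppose $\varphi(\beta,\cdot)$ is unsatisfiable. Take $r=r_\beta$, take $\pi$ close to $\beta$, and take each $\xi_k$ close to its lower bound. Every exact set has $\beta'\ne\beta$, so its sum is negative, and $A(\D)$ is non-empty. Suppose instead that $\varphi(\beta,\cdot)$ is satisfiable for every $\beta$. Given any solution at any $r$, choose $\beta$ by Lemma \ref{lem:digits}(i). Some exact set has $\beta'=\beta$, and its sum exceeds $\frac12-\frac18$. So $A(\D)$ is empty.

\textbf{Part (ii).} First list the rows of $\LL(\alpha)$, which takes polynomial time. Then compute a placing triangulation of the polytope $\Pi$ from the proof of Theorem \ref{thm:size} \citep{DRS}. This inserts the rows one at a time and joins each to the faces that it sees, or to every simplex if it raises the dimension. The number of maximal simplices never falls, so the time is polynomial in $T$ and in their final number, which is $2^{O(T)}$.

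Next compute and sort the $2^{O(T)}$ critical values of the resulting subsystems. Evaluate the signs of all their minors at each critical value and at one point of each gap. Each such operation on real roots of integer polynomials takes time polynomial in $T$ \citep{BPR}. As in Lemma \ref{lem:minors}, these signs decide whether a subsystem is solvable, by inspection of its $2^{O(T)}$ sets of rows. This determines $A(\D)$ exactly, with each endpoint given by a polynomial and an isolating interval.

Finally, the Exponential Time Hypothesis implies that satisfiability of 3-CNF formulas with $d$ variables and $c$ clauses cannot be decided in time $2^{o(d+c)}$ \citep{IPZ}. Our reduction has $T=\Theta(d+c)$, which gives the lower bound. \hfill$\square$

\end{document}
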